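\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,array}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newcommand{\F}{\mathbf F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bO}{\mathbf O}
\newcommand{\bS}{\mathbf{Sp}}
\newcommand{\bW}{\boldsymbol\Omega}
\newcommand{\bV}{\overline V}
\newcommand{\rchi}{\widetilde\chi}
\newcommand{\s}{\mathsf s}
\renewcommand{\arraystretch}{1.25}

\title{Equivariant Euler characteristics of intersection lattices of reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $r$ and every finite complex reflection group $W$, we determine the $r$th equivariant Euler characteristic of the $W$-poset of intersections of reflecting hyperplanes.
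\end{abstract}
\maketitle

\section{Introduction}

Fix $r\ge1$ and put $\Gamma=\mathbf Z^r$. When a finite group $G$ acts on a finite poset $\Pi$, each homomorphism $\rho\colon\Gamma\to G$ has a fixed subposet $\Pi^\rho$. The $r$th reduced equivariant Euler characteristic, which goes back to Atiyah and Segal \cite{AS}, is
\[
\rchi_r(\Pi,G)=\frac1{|G|}\sum_{\rho\in\Hom(\Gamma,G)}\rchi(\Pi^\rho).
\]
Let $W\le\GL(V)$ be a finite complex reflection group with $V^W=0$. Write $L(W)$ for the lattice of intersections of its mirrors (reflecting hyperplanes), and set
\[
e(W)=\rchi_r\big(L(W)-\{\widehat0,\widehat1\},W\big).
\]
For the symmetric group, $L(\Sigma_n)$ is the partition lattice. In terms of Dirichlet series, and with $e(\Sigma_1)=1$, the main theorem of M\o ller \cite{M} says that
\begin{equation}\label{eq:moller}
\sum_{n\ge1}\frac{n\,e(\Sigma_n)}{n^s}=\frac{1-2^{1-s}}{\zeta(s-1)\cdots\zeta(s-r+1)}.
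\end{equation}
We extend this to all $W$. Since $e(W_1\times W_2)=e(W_1)e(W_2)$, it suffices to treat the other irreducible groups of the Shephard--Todd classification \cite{LT}. The notation is explained below the theorem.

\begin{thm}\label{thm:main}
Let $r\ge1$.
\begin{enumerate}
\item Suppose that $m\ge2$, $p\mid m$, and either $n\ge2$ or $p=n=1$. Then
\[
e(G(m,p,n))=p^{1-r}\sum_{d\mid\gcd(p,n)}J_r(d)\,[t^n]\exp\Big(-m^{r-1}\sum_{k\ge1,\ d\mid k}\lambda_d(k)\frac{t^k}k\Big)+[p=m]\binom{-m^{r-1}}{n-1}.
\]
In particular, $e(B_n)=\binom{-2^{r-1}}n$.
\item If $W$ is irreducible of rank two, then
\[
e(W)=\tfrac12|Z(W)|^{r-1}\big(1+\varepsilon_1n_1^{r-1}+\varepsilon_2n_2^{r-1}+\varepsilon_3n_3^{r-1}\big).
\]
\item For the fifteen exceptional groups of rank at least three, $e(W)$ is as follows.
\end{enumerate}
\[
\begin{array}{c|l}
H_3&-\frac x3(x^2+2)\\
F_4&\frac x{24}(-x^3+19x+6)+\frac{xa}2(y-x)\\
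H_4&\frac x{12}(x+3)(x^2+2)+\frac x2\big((a-2b)^2-x(a+2b)\big)\\
E_6&-\frac a6(a^2+7a+4)+xa(a-x)\\
E_7&-\frac x{504}(3x^6+49x^5+147x^4-119x^3+84x^2+196x+144)+\frac{x^2a}2(x-y)\\
E_8&\frac x{20160}(15x^7+364x^6+2450x^5+1876x^4+1715x^3+1456x^2+5900x+6384)\\
&\quad+\frac{xa}{24}\big(a^3+(22-12x)a^2+(24x^2+6x+13)a-9x^3+9x-6\big)+\frac{xb}2(b-x-2a)\\ \hline
G_{24}&\frac x6(x+1)(x-4)-2xc\\
G_{25}&\frac{y^2}6(6x-y-5)\\
G_{26}&\frac{xy}6(3x^2-3x-y^2-5y)\\
G_{27}&\frac{xy}6(x^2-3x-4+8a)\\
G_{29}&\frac{x^2}{24}(-3x^4+4x^3+3x^2+2x+18)-x^2b\\
G_{31}&\frac{x^2}{24}(x^5-3x^4+9x^3+9x^2+2x+6)+\frac{x^2a}2(a+x^2-x+1)-x^2b\\
G_{32}&\frac{xy}{24}\big(y^3+(14-12x)y^2+(6x-3)y+3x^3-12x^2+9x-6\big)-xyb\\
G_{33}&-\frac x{60}(x^4+15x^3-10x^2+30x+24)-x^2a\\
G_{34}&\frac{xy}{360}(x^5+35x^4+85x^3-25x^2+184x+80)-xyc\\
&\quad-\frac{xya}{18}(2a^3+21a^2+37a+3x^3-9x^2+12x+30)
\end{array}
\]
\end{thm}

In (1), $J_r(d)$ is the number of elements of order $d$ in $(\mathbf Z/d)^r$, the symbol $[t^n]$ extracts a coefficient, a bracketed statement is $1$ if true and $0$ if false, and
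\[
\lambda_d(k)=(-1)^{k+1}\prod_{\ell\mid d}\Big(1-(-1)^{d+d/\ell}\big(\ell\cdot(k/d)_\ell\big)^{r-1}\Big).
\]
The product is over primes, and $(k/d)_\ell$ is the $\ell$-part of $k/d$. In (2), $n_1,n_2,n_3$ are the orders of the isotropy groups of the three non-free orbits of $W/Z(W)$ on $\mathbf P(V)$. The sign $\varepsilon_i$ is $+1$ if the $i$th orbit consists of mirrors and $-1$ otherwise. In (3), and throughout,
\[
x=2^{r-1},\qquad y=3^{r-1},\qquad a=\frac{3^{r-1}-1}2,\qquad b=\frac{5^{r-1}-1}4,\qquad c=\frac{7^{r-1}-1}6.
\]

For $r=1$, the number $\pm e(W)$ is the top Betti number of the complement of the discriminant, which is known \cite{L}. Fixed posets of single elements give the homology character of $L(W)$, computed for Dowling lattices by Hanlon \cite{H}. Since \cite{M}, Arone and Brantner \cite{AB} have described the fixed points of all subgroups of $\Sigma_n$ on the partition complex, and M\o ller \cite{M2,M3} has treated linear and unitary buildings. Denham and Lemire \cite{DL} computed orbifold Euler characteristics of a different $W$-space, the Milnor fibre of the discriminant. We know of no earlier determination of $e(W)$ for general $r$ outside type $A$.

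Part (1) is deduced from \eqref{eq:moller} with generating functions of the kind used by Tamanoi \cite{T}. Part (3) rests on an identity obtained by reducing the roots modulo a prime (Proposition~\ref{prop:red}). It replaces the enumeration of abelian subgroups of $W$ by linear algebra over $\F_2$, $\F_3$ and $\F_4$, and no machine computation is needed.

\section{Averages over commuting tuples}

For a conjugation invariant function $f$ on $\Hom(\Gamma,G)$, put $\av f_G=|G|^{-1}\sum_\rho f(\rho)$, and let $\av G=\av1_G$. If $\Gamma$ acts through $\rho$ on a finite lattice $L$, then $\mu_\rho(L)$ denotes the M\"obius number $\mu(\widehat0,\widehat1)$ of $L^\rho$. Thus $e(W)=\av{\mu_\rho(L(W))}_W$. For a finite $G$-set $S$ and a $G$-invariant function $f(s,\rho)$, counting pairs gives
\begin{equation}\label{eq:orbit}
\Big\langle\sum_{s\in S^\rho}f(s,\rho)\Big\rangle_G=\sum_{s\in S/G}\av{f(s,-)}_{G_s}.
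\end{equation}

\begin{defn}
Let $R\le\GL(V)$ be a reflection group with normalizer $N$, and let $\varphi\in\Hom(\Gamma,N/R)$. The twisted number $e(R,\varphi)$ is $|R|^{-1}\sum_\rho\mu_\rho(L(R))$, summed over the lifts $\rho\colon\Gamma\to N$ of $\varphi$.
\end{defn}

Scalars act trivially on $L(R)$. So $e(R,\varphi)$ is unchanged when $\varphi$ is multiplied by a scalar character, and it equals $e(R)$ when the values of $\varphi$ are represented by scalars.

\begin{lemma}\label{lem:ind}
Suppose that $R=\prod R_i$ acts on $V=\bigoplus V_i$ and that $\varphi$ permutes the factors. Then $e(R,\varphi)=\prod e(R_i,\varphi_i)$, with one factor for each $\Gamma$-orbit, where $\varphi_i$ is the action on $V_i$ of its stabilizer $\Gamma_i\cong\mathbf Z^r$.
\end{lemma}
\begin{proof}
We may assume that there is one orbit, of length $k$. Choose $\gamma_j\in\Gamma$ carrying $V_1$ to $V_j$ for $2\le j\le k$. A lift $\rho$ of $\varphi$ amounts to a lift $\rho_1$ of $\varphi_1$ together with the maps $\rho(\gamma_j)\colon V_1\to V_j$, for which there are $|R_1|^{k-1}$ choices. Moreover, $L(R)^\rho\cong L(R_1)^{\rho_1}$.
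\end{proof}

The numbers of subgroups of index $3$, $5$ and $7$ in $\Gamma$ are $u=3a+1$, $v=5b+1$ and $w=7c+1$. We also put $\nu=x(2x-1)$. There are $\sigma_i=\prod_{0\le h<i}(2^r-2^h)$ surjections $\Gamma\to\F_2^i$. Hence, for $\F_2^j$ acting regularly on itself, the average of $T^{\#\text{orbits}}$ is
\[
Z_j(T)=2^{-j}\sum_{i=0}^j\binom ji_2\sigma_i\,T^{2^{j-i}}.
\]
Counting isotropic subspaces for the commutator form gives the values $X_j=\av{2^{1+2j}}$ for extraspecial groups:
\[
X_1=\tfrac x4(1+3\sigma_1),\quad X_2=\tfrac x{16}(1+15\sigma_1+15\sigma_2),\quad X_3=\tfrac x{64}(1+63\sigma_1+315\sigma_2+135\sigma_3).
\]
In the same way, $\av{3^{1+2}}=y(4y-1)/3$.

\section{Monomial groups and groups of rank two}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
An element of the Dowling lattice $Q_n=L(C_m\wr\Sigma_n)$ consists of a zero block $Z\subseteq\{1,\dots,n\}$, a partition of its complement, and for each block $B$ a line in $\mathbf C^B$ spanned by a vector of $m$th roots of unity. The interval below it is the product of $Q_{|Z|}$ and the partition lattices of the blocks. Let $Q'_n$ be the subposet where $|Z|\ne1$. The lattice $L$ of $W=G(m,p,n)$ is $Q_n$ for $p<m$ and $Q'_n$ for $p=m$.

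Let $\delta(g)$ be the $(m/p)$th power of the product of the nonzero entries of $g\in C_m\wr\Sigma_n$. As $W=\ker\delta$, orthogonality of characters gives
\begin{equation}\label{eq:fourier}
e(W)=p^{1-r}\sum_{\gamma\in\Gamma/p\Gamma}\av{\delta(\rho(\gamma))\,\mu_\rho(L)}_{C_m\wr\Sigma_n}.
\end{equation}
Fix $\gamma$, of order $d$ in $\Gamma/p\Gamma$. Represent it by $(p/d)i\gamma_0$, with $\gamma_0$ primitive and $i$ prime to $d$. Let $M(t)$ be the generating function of the averages in \eqref{eq:fourier} for the lattices $Q_n$, $n\ge0$, and $M'(t)$ that for the $Q'_n$, $n\ne1$. Define $N(t)$ in the same way, replacing $\mu_\rho(L)$ by the sum of $\mu_\rho([\widehat0,X])$ over the fixed $X$ with empty zero block. The sum of $\mu_\rho([\widehat0,X])$ over all fixed $X$ vanishes unless the lattice is a point. Splitting off the zero block therefore gives
\begin{equation}\label{eq:MN}
MN=1,\qquad M'N=1+[d=1]\,m^{r-1}t.
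\end{equation}

By the exponential formula, $\log N$ collects the pairs $(\rho,X)$ in which $\Gamma$ is transitive on the blocks. Suppose that the blocks have size $j$ and stabilizer $H\le\Gamma$ of index $k$, so that $n=jk$. The isotropy group of $X$ is $(C_m\times\Sigma_j)\wr\Sigma_k$, and $(k-1)!$ transitive homomorphisms $\Gamma\to\Sigma_k$ have kernel $H$. As in Lemma~\ref{lem:ind}, the contribution is $1/k$ times an average over the homomorphisms $(\psi,\pi)\colon H\to C_m\times\Sigma_j$. The transfer $\Gamma\to H$ is multiplication by $k$, so $\delta(\rho(\gamma))=\psi(n\gamma)^{m/p}$. Its average over $\psi$ is $m^{r-1}$ if $n\gamma\in pH$, and $0$ otherwise. The condition says that $d\mid n$ and $(n/d)\gamma_0\in H$. The average over $\pi$ is $e(\Sigma_j)$. With $c_r(j)=j\,e(\Sigma_j)$, we obtain
\[
\log N=m^{r-1}\sum_{d\mid n}\frac{t^n}n\sum_{\substack{H\ni(n/d)\gamma_0\\ |\Gamma:H|\text{ divides }n}}c_r\big(n/|\Gamma:H|\big).
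\]

The inner sum is a product over primes $\ell$. Write $n_\ell=\ell^\alpha$ and $d_\ell=\ell^\beta$. A subgroup $H$ of $\ell$-power index with $H\cap\mathbf Z\gamma_0=\ell^j\mathbf Z\gamma_0$ is given by its image in $\Gamma/\mathbf Z\gamma_0\cong\mathbf Z^{r-1}$ and a homomorphism from this image to $\mathbf Z/\ell^j$. So the subgroups containing $\ell^{\alpha-\beta}\gamma_0$ are counted by
\[
\prod_{h=0}^{r-2}(1-\ell^hT)^{-1}\sum_{j=0}^{\alpha-\beta}(\ell^{r-1}T)^j.
\]
Multiplication by the Euler factor of \eqref{eq:moller} turns this into
\[
\frac{(1-2T)^{[\ell=2]}}{1-T}\Big(1-(\ell^{r-1}T)^{\alpha-\beta+1}\Big).
\]
The product over $\ell$ of the coefficients of $T^\alpha$ is $\lambda_d(n)$. In particular, $N=(1+t)^{m^{r-1}}$ when $d=1$. Now combine \eqref{eq:fourier} and \eqref{eq:MN}.
\end{proof}

We shall need the following values of \eqref{eq:moller} and of the formula just proved:
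\begin{gather*}
e(A_1)=-x,\qquad e(A_2)=-a,\qquad e(A_5)=xa,\qquad e(A_7)=-\tfrac1{21}(x^3-7x+6),\\
\Delta:=e(D_4)=\tfrac x4(x^3+3x^2-2x+2),\qquad e(D_6)=\tfrac x{72}(3x^5+25x^4+9x^3-5x^2+24x+16),\\
e(D_8)=\tfrac x{2880}(15x^7+232x^6+500x^5+28x^4+1445x^3-272x^2+20x+912),\\
g:=e(G(4,2,2))=\tfrac{x^2}2(3x+1),\qquad e(G(4,2,4))=\tfrac{x^2}{24}(x^5+6x^4+15x^3+12x^2+2x+12),\\
e(G(4,4,4))=\tfrac{x^2}8(-x^4+2x^3+x^2-4x+10),\\
h:=e(G(3,3,3))=\tfrac83ya,\qquad e(G(3,3,6))=-\tfrac{ya}{72}(y^3-14y^2+67y+114).
\end{gather*}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Put $z=|Z(W)|$. Every abelian subgroup of $W$ fixes two points or all points of $\mathbf P(V)$, so its fixed set has Euler characteristic $2$. The isotropy groups are abelian. They have order $zn_i$ on the three special orbits and order $z$ on the rest, whose orbit space has Euler characteristic $-1$ (compare \cite{DL}). By \eqref{eq:orbit}, $2\av W=z^{r-1}(\sum n_i^{r-1}-1)$ and $e(W)=\sum_{\varepsilon_i=1}(zn_i)^{r-1}-\av W$.
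\end{proof}

\begin{lemma}\label{lem:twist}
If the image of $\varphi$ has order $3$ and acts by outer automorphisms, then
\[
e(D_4,\varphi)=\tau:=\tfrac12x(x+1),\qquad e(G(4,2,2),\varphi)=-x^2.
\]
\end{lemma}
\begin{proof}
For $D_4$ we may work inside $W(F_4)$. A triality coset contains two $W(D_4)$-classes of elements of order $3$. The image of the odd part of $\rho$ is generated by one such element or is a Sylow subgroup $C_3^2$.

The diagram automorphism has centralizer $W(G_2)$. The proper flats it fixes are one $A_2$, the three $A_1$ below it, and three isolated $A_1^3$, which $W(G_2)$ permutes as $\Sigma_3$. So $\mu_\rho$ is the number of fixed $A_1^3$. Summing over the $2$-part of $\rho$ gives $\frac1{12}(3\cdot2x+3(4x^2-2x))=x^2$. This description also shows that $C_3^2$ contributes $0$.

The other class has centralizer $\operatorname{SL}_2(3)$. Its fixed proper flats are four $A_2$, permuted regularly by $Q_8/\pm1$. It contributes $\frac1{24}(3\cdot2x-3(4x^2-2x))=\frac12x(1-x)$. The total is $\tau$.

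The group $G(4,2,2)$ has index $3$ in $G_6$ and has the same mirrors. Hence $\frac13(g+2u\,e(G(4,2,2),\varphi))=e(G_6)=\frac{x^2}2(1+x-2y)$, which gives the second formula.
\end{proof}

\section{Reduction modulo a prime}

From now on $q$ is a power of the prime $p$. For a finite $\F_q\Gamma$-module $U$, write $\mu_\rho(U)$ for the M\"obius number of its submodule lattice. It vanishes unless $U$ is semisimple, that is, unless $\Gamma$ acts through a $p'$-group. For $U=\bigoplus S_i^{m_i}$ with distinct simple $S_i$, it equals $\prod(-1)^{m_i}|S_i|^{\binom{m_i}2}$.

Suppose that $G$ acts on $U$ and that the kernel $K$ is a $p$-group. Splitting $\rho$ into its $p'$-part and its $p$-part, and using the Schur--Zassenhaus theorem, we get
\begin{equation}\label{eq:rule}
\av{\mu_\rho(U)f(\rho)}_G=\sum_\beta\frac{\mu_\beta(U)}{|C_{G/K}(\beta)|}\,\av{f(\beta\cdot{-})}_{C_K(\beta)}.
\end{equation}
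Here $\beta$ runs through the conjugacy classes of homomorphisms $\Gamma\to G/K$ with $p'$-image, lifted to $G$. We call the fraction the \emph{weight} of $\beta$.

Choose a $W$-stable lattice in $V$ over a discrete valuation ring with residue field $\F_q$, and let $\bV$ be its reduction. The root line of a mirror reduces to a point of $\mathbf P(\bV)$, its \emph{root point}. For a subspace $Y\subseteq\bV$, let $\Phi_Y$ be the set of mirrors whose root points lie in $Y$. It is the set of mirrors of a reflection subgroup $W_Y$, which acts trivially on $\bV/Y$.

\begin{defn}
The subspace $Y$ is \emph{full} if $\bigcap\Phi_Y=0$, and \emph{empty} if $\Phi_Y=\emptyset$. We put $N_Y=\operatorname{Stab}_W(Y)/W_Y$ and
\[
T(Y)=\av{\mu_\varphi(\bV/Y)\,e(W_Y,\varphi)}_{N_Y}\quad\text{for full }Y,\qquad
R(W)=\sum_{Y\text{ empty}}\av{\mu_\rho(\bV/Y)}_{N_Y},
\]
where the sum is over $W$-orbits.
\end{defn}

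The next identity is an equivariant form of the M\"obius inversion used by Crapo and Rota for the critical problem \cite{CR}.

\begin{prop}\label{prop:red}
$e(W)=R(W)-\sum T(Y)$, summed over the $W$-orbits of full subspaces $Y\ne\bV$.
\end{prop}
\begin{proof}
Fix $\rho$. All subspaces $Y$ and all sets $S$ of mirrors are taken to be $\rho$-stable. Put $\epsilon(S)=(-1)^{|S/\Gamma|}$. Then $\sum_{S\subseteq\Phi}\epsilon(S)=[\Phi=\emptyset]$ for every stable set $\Phi$ of mirrors. Consequently, the sum of $\epsilon(S)$ over the $S\subseteq\Phi_Y$ with a given intersection satisfies the recursion that defines the M\"obius function of $L(W_Y)^\rho$. Thus
\[
\sum_{S\subseteq\Phi_Y}\epsilon(S)=[Y\text{ empty}],\qquad
\sum_{S\subseteq\Phi_Y,\ \bigcap S=0}\epsilon(S)=[Y\text{ full}]\,\mu_\rho(L(W_Y)).
\]
Multiply both equations by $\mu_\rho(\bV/Y)$ and sum over $Y$. On the left, only those $S$ survive whose root points span $\bV$. Reduction cannot increase rank, so these $S$ all satisfy $\bigcap S=0$. The two left sides therefore agree, and
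\[
\sum_{Y\text{ empty}}\mu_\rho(\bV/Y)=\sum_{Y\text{ full}}\mu_\rho(\bV/Y)\,\mu_\rho(L(W_Y)).
\]
Average with \eqref{eq:orbit} and note that $T(\bV)=e(W)$.
\end{proof}

\section{M\"obius numbers of finite classical groups}

For a nonsingular quadratic space $U$ over $\F_q$, put $\bO(U)=\av{\mu_\rho(U)}_{O(U)}$. We write $\bO_{2m}^\pm$ or $\bO_{2m+1}$ according to the type. For $q$ odd there are two spaces in each odd dimension, and they have the same value. Define $\bS_{2m}$ likewise for symplectic spaces. For $q=3$, let $\delta$ be the spinor norm, trivial on reflections in vectors of norm $1$. Let $\bW_n$ be the average of $\mu_\rho(I_n)$ over $\ker\delta\le O(I_n)$, where $I_n$ is the sum of $n$ squares. The method of the next lemma is close to that of \cite{M2,M3}.

\begin{lemma}\label{lem:classical}
Let $\kappa=2^r$ for $q$ odd and $\kappa=1$ for $q$ even. For $\eta=\pm1$ put
\[
E_\eta(t)=\exp\sum_{j\ge1}\big((q^j-1)^{r-1}-\eta(q^j+1)^{r-1}\big)\frac{t^{2j}}{2j}.
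\]
Then
\[
\sum_m\bS_{2m}t^{2m}=E_1,\qquad\sum_U\bO(U)t^{\dim U}=\frac{E_1}{(1+t)^\kappa},\qquad\sum_m(\bO_{2m}^+-\bO_{2m}^-)t^{2m}=E_{-1},
\]
and $x\bW_n=\bO(I_n)+(2x-1)\binom{-x}n$.
\end{lemma}
\begin{proof}
Each series sums $\mu/|\mathrm{Aut}|$ over semisimple modules with a form. In the third series we insert a character of the Witt group with value $\eta=-1$ on the anisotropic plane. In the first two, $\eta=1$. Each series is a product over the orbits of characters $\lambda\colon\Gamma\to\overline\F_q^\times$ under Frobenius and inversion.

Consider an orbit of size $2k$ with $\lambda^2\ne1$, and put $Q=q^k$. Its automorphism groups are either linear or unitary. By Euler's identity, its factor is respectively
\[
\sum_m\frac{Q^{m(m-1)}t^{2km}}{|\GL_m(Q)|}=\exp\sum_i\frac{t^{2ki}}{i(Q^i-1)},\qquad
\sum_m\frac{(-\eta)^mQ^{m(m-1)}t^{2km}}{|U_m(Q)|}=\exp\sum_i\frac{\eta^it^{2ki}}{i((-Q)^i-1)}.
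\]
In the logarithm, the coefficient of $t^{2j}/2j$ thus receives $1/(q^j-1)$ from each $\lambda$ with $\lambda^{q^j-1}=1$, and $-\eta/(q^j+1)$ from each $\lambda$ with $\lambda^{q^j+1}=1$. The numbers of such $\lambda$ with $\lambda^2\ne1$ are $(q^j\mp1)^r-\kappa$. Put
\[
F(z)=\sum_m\frac{z^m}{\prod_{i=1}^m(1-q^{-2i})}=\exp\sum_j\frac{z^j}{j(1-q^{-2j})}.
\]
The product of the factors so far is $E_1F(t^2/q^2)^{-\kappa}$ for $\eta=1$ and $E_{-1}F(t^2/q)^{-\kappa}$ for $\eta=-1$. By the order formulas for symplectic and orthogonal groups, each of the $\kappa$ characters with $\lambda^2=1$ contributes, in the three cases,
\[
F(t^2/q^2),\qquad(1-t)F(t^2)=F(t^2/q^2)/(1+t),\qquad F(t^2/q).
\]
This proves the first three formulas.

For the last formula, insert $\delta(\rho(\gamma))$ in the second series, where $\gamma\notin2\Gamma$. On the linear and unitary groups above, $\delta$ is the quadratic character of the determinant. The contribution of $\lambda$ to the logarithm therefore acquires the sign $\lambda(\gamma)^{(3^j\mp1)/2}$. These signs sum to zero over all $\lambda$ with $\lambda^{3^j\mp1}=1$, so $E_1$ is replaced by $1$. Each of the $x$ characters with $\lambda^2=1$ and $\lambda(\gamma)=1$ leaves a net factor $1/(1+t)$, as before. For each of the other $x$, the correction $F(-t^2/3)^{-1}$ cancels its own factor $F(-t^2/3)$. The series is thus $(1+t)^{-x}$. A space of determinant $-1$ has $\delta(-1)=-1$, so it contributes $0$, as one sees on multiplying $\rho$ by a sign character that is nontrivial at $\gamma$. Hence $I_n$ contributes $\binom{-x}n$, and we finish as in \eqref{eq:fourier}.
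\end{proof}

For $M=\F_q^d$, let $P_d$ be the average of $\mu_\rho(M)$ over $\bigwedge^2M\rtimes\GL(M)$.

\begin{lemma}\label{lem:sing}
Let $M$ be a totally singular $d$-subspace of a nonsingular quadratic space $U$. The average of $\mu_\rho(U/M)$ over the stabilizer of $M$ in $O(U)$ is $P_d\,\bO(M^\perp/M)$.
\end{lemma}
\begin{proof}
By Crapo's complementation theorem \cite{C}, $\mu_\rho(U/M)$ is $\mu_\rho(M^\perp/M)\mu_\rho(U/M^\perp)$ times the number of stable complements to $M^\perp/M$. The complements are the $N/M$, with $N\supseteq M$ nondegenerate of dimension $2d$. By Witt's theorem they form one orbit, with isotropy group $O(N^\perp)\times(\bigwedge^2M\rtimes\GL(M))$. Since $U/M^\perp$ is dual to $M$, the claim follows from \eqref{eq:orbit}.
\end{proof}

The same proof applies to a central extension of $O(U)$ by a $p$-group, because only $p'$-subgroups of $O(N^\perp)$ contribute. One then replaces $\bigwedge^2M$ by its preimage $K$.

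We evaluate $P_d$ by \eqref{eq:rule}. Clearly $P_1=-(q-1)^{r-1}$.

\emph{The field $\F_2$.} Name a simple module by the order of its characters. There are $u$ modules $\mathbf3$ of dimension $2$, there are $2w$ modules $\mathbf7$ of dimension $3$, and there are $v$ modules $\mathbf5$ and $2uv$ modules $\mathbf{15}$ of dimension $4$. So
\[
P_2=\tfrac x3(1-u),\qquad P_3=-\tfrac1{21}x^3+\tfrac u3x-\tfrac{2w}7.
\]
For $d=4$ and $K=2^{1+6}$, the modules $\mathbf1^4$, $\mathbf3^2$, $\mathbf1^2\mathbf3$, $\mathbf3\,\mathbf3'$, $\mathbf5$, $\mathbf1\,\mathbf7$, $\mathbf{15}$ have fixed spaces of dimensions $6,4,2,2,2,0,0$ on $\bigwedge^2M$. The average is therefore
\[
\widetilde P_4=\tfrac1{315}X_3+\tfrac u{45}X_2+\big(-\tfrac u9+\tfrac19\tbinom u2-\tfrac v{15}\big)X_1+\big(\tfrac{2w}7-\tfrac{2uv}{15}\big)x.
\]

\emph{The field $\F_3$.} The two-dimensional semisimple modules are the $2x$ sums of two equal sign characters (weight $\frac1{16}$), the $\nu$ sums of distinct ones (weight $\frac14$), and the $\nu$ modules $\mathbf4$ and $2x\nu$ modules $\mathbf8$ (weight $-\frac18$). The first and third kinds have trivial determinant, so
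\[
P_2=\tfrac y8(x-\nu)+\tfrac\nu4(1-x).
\]

\emph{The field $\F_4$.} The total weights for $\GL_2(4)$ and for $U_3(2)$ are
\begin{gather*}
\mathbf L=\tfrac{3y}{45}+\tfrac19\tbinom{3y}2-\tfrac{2v+4uv}{15}=y(a-2b),\\
\mathbf U=-\tfrac8{81}\,3y-\tfrac2{27}\,3y(3y-1)-\tfrac1{27}\tbinom{3y}3-\tfrac19y(3y-1)=-\tfrac{y^2}6(y+5).
\end{gather*}
For $d=2$ and $K=Q_8$, separating the modules of trivial determinant gives the average
\[
\widetilde P_2=x\mathbf L+(X_1-x)\big(\tfrac1{45}+\tfrac u9-\tfrac{2v}{15}\big).
\]

\section{Equivariant Euler characteristics of the exceptional groups}

We use the following classical reductions of the root lattices; see \cite[Ch.~VI, \S4, Exercises]{B}, \cite[Ch.~8]{LT} and \cite{Atlas}. Here $E=4\circ2^{1+4}$. Where a multiplicity is shown, that many mutually orthogonal root lines reduce to each root point.
\[
\begin{array}{l|c|l|c|l}
W&q&\text{image in }\GL(\bV)&\text{kernel}&\text{root points}\\ \hline
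E_6,E_7,E_8&2&O_6^-(2),\ O_7(2),\ O_8^+(2)&1,2,2&\text{nonsingular, outside the radical}\\
F_4&3&O_4^+(3)&1&\text{nonsingular}\\
H_3,H_4&4&O_3(4),\ O_4^+(4)&2,2&\text{nonsingular, outside the radical}\\
G_{24}&2&\GL_3(2)&2&\text{all (3 times)}\\
G_{25},G_{26}&4&U_3(2)&1,2&\text{nonisotropic; all}\\
G_{27}&4&3.\mathrm{Alt}_6&2&\text{outside a hyperoval (3 times)}\\
G_{29},G_{31}&2&O_4^-(2),\ \operatorname{Sp}_4(2)&E,E&\text{nonsingular; all (4 times)}\\
G_{32}&3&\operatorname{Sp}_4(3)&3&\text{all}\\
G_{33},G_{34}&3&\ker\delta\text{ on }I_5,\ I_6&1,3&\text{of norm }1
\end{array}
\]

\begin{lemma}\label{lem:R}
With $q$ as in this table,
\begin{align*}
R(E_6)&=\bO_6^--\bO_4^-+P_2\bO_2^-,&R(F_4)&=\bO_4^+-x\bO_2^++P_2,\\
R(E_7)&=x(\bO_7-\bO_5+P_2\bO_3-P_3+\bS_6),&R(H_3)&=x(\bO_3+y+\bS_2),\\
R(E_8)&=x(\bO_8^+-\bO_6^++P_2\bO_4^++P_3\bO_2^+)+\widetilde P_4,&R(H_4)&=x(\bO_4^+-y\bO_2^+)+\widetilde P_2,\\
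R(G_{24})&=x(-\tfrac1{21}+\tfrac u3-\tfrac{2w}7),&R(G_{25})&=\mathbf U+xy^2,\\
R(G_{27})&=x\mathbf L+\tfrac{xy}{360}(-64-80u+144v),&R(G_{26})&=x\mathbf U,\\
R(G_{31})&=\tfrac4{45}xX_2+\tfrac{2u}9xX_1+\big(\tfrac19\tbinom u2-\tfrac u9-\tfrac v5\big)x^2,&R(G_{29})&=\tfrac x5(X_2-vx),\\
R(G_{33})&=\bW_5-\bO_3-xy\bS_2+\bO_4^--x(\bO_2^-+a\bW_2),&R(G_{32})&=y\bS_4,
\end{align*}
\[
R(G_{34})=y\Big(\bW_6-\bO_4^-+\tfrac y2\bS_2\bW_2+\bO_5-x(\bO_3+a\bW_3)-x\big(P_2+\tfrac{ya}6+\tfrac{(2x-1)a}2\big)\Big).
\]
\end{lemma}
\begin{proof}
\emph{Coxeter groups.} The empty subspaces are the totally singular ones and, for $E_7$ and $H_3$, the radical. The radical gives the symplectic term, and Lemma~\ref{lem:sing} gives the others. The preimage $K$ of $\bigwedge^2M$ is nonabelian only for maximal $M$ in $E_8$ and $H_4$, where it is $2^{1+6}$ and $Q_8$. In all other cases a kernel of order $2$ contributes the factor $x$.

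\emph{The groups $G_{24}$, $G_{25}$, $G_{26}$, $G_{32}$.} The only empty subspace is $0$, except for the isotropic points of $G_{25}$. For these, the proof of Lemma~\ref{lem:sing} gives the average of $1$ over an abelian group of order $18$.

\emph{The group $G_{27}$.} The stabilizer of a hyperoval point $Y$ acts on $\bV/Y$ as $\GL_2(4)$, which gives $x\mathbf L$. For $Y=0$, an abelian subgroup of odd order in $3.\mathrm{Alt}_6$ has image of order $1$, $3$ or $5$ in $\mathrm{Alt}_6$. There are $1$, $80u$ and $144v$ such homomorphisms to $\mathrm{Alt}_6$, with M\"obius numbers $-64$, $-1$ and $1$.

\emph{The groups $G_{29}$, $G_{31}$.} Apply \eqref{eq:rule} with $K=E$. An element $s$ of odd order has $|\operatorname{tr}s|^2$ fixed points on $E/Z(E)$. Hence $\av{C_E(\beta)}$ is $xX_2$ for trivial $\beta$, is $xX_1$ for $\bV=\mathbf3^2$, and is $x^2$ otherwise. This gives $R(G_{31})$. For $G_{29}$, the subspace $0$ contributes $\frac8{15}xX_2-(\frac u3+\frac v5)x^2$. The singular points have stabilizer $E.\Sigma_4$ and contribute $-\frac13xX_2+\frac u3x^2$.

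\emph{The groups $G_{33}$, $G_{34}$.} Every nondegenerate plane represents $1$. So an empty subspace is $M$ or $M\perp\ell$, where $M$ is totally singular of dimension $d$ and $\ell$ is a line of norm $-1$. The terms are listed first for $M$ and then for $M\perp\ell$, by increasing $d$. We first average over the image of $W$, following the proof of Lemma~\ref{lem:sing}.

For $Y=M$, the isotropy group found there is cut down by the condition $\det|_M=\delta|_{N^\perp}$. When $d=1$, this leaves a copy of $O(N^\perp)$. When $d=2$ in $G_{33}$, it leaves $C_2\times C_3\times\operatorname{SL}_2(3)$. When $d=2$ in $G_{34}$, we have $N^\perp=I_2$. The nontrivial characters $\delta\circ\rho$ contribute equally to $\bO_2^-$, and they contribute $0$ because $\bW_2=2\bO_2^-$. The trivial character gives $\frac y2\bS_2\bW_2$.

For $Y=M\perp\ell$, use the complements $N/Y$ to $M^\perp/Y$. Now $\dim N=2d+1$, and the condition $\delta=1$ only determines the sign on $\ell$. The isotropy group is $K\rtimes(\GL(M)\times O(N^\perp))$, where $K$ has the factors $M\otimes\ell$ and $\bigwedge^2M$. For $d=1$, the group $K=C_3$ is centralized exactly when $\delta$ is trivial on $N^\perp$, which gives $-x(\bO+a\bW)$. The case $d=2$ occurs only in $G_{34}$, with $K=3^{1+2}$ and $\dim N^\perp=1$. Its terms differ from those of $P_2$ only when $M\otimes\ell$ has a trivial summand. This gives $-x\big(P_2+\frac1{16}(\av K-y)+\frac14(2x-1)(y-1)\big)$.

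Finally, all contributing tuples lift to commuting tuples of $G_{34}$, whence the factor $y$. Indeed, their $3$-parts are cyclic except in the last case. There they lie in the stabilizer of a line of norm $-1$, whose preimage is $W(E_6)\times C_6$.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{c|l|c|r|l|l}
W&W_Y&\operatorname{codim}Y&\text{orbit}&N_Y&T(Y)\\ \hline
H_3&A_1^3&1&5&3&\frac13(x^3+2ux)\\ \hline
F_4&A_2^2&1&16&\s_2&-xa^2\\ \hline
H_4&D_4&1&25&3&-\frac13(\Delta+2u\tau)\\
&H_3A_1&1&60&1&x\,e(H_3)\\
&A_1^4&2&75&\mathrm{Alt}_4&\frac13(x^4+2ux^2)\\ \hline
E_6&A_5A_1&1&36&1&x\,e(A_5)\\ \hline
E_7&A_7&1&36&\s_2&-x\,e(A_7)\\
&D_6A_1&1&63&1&x\,e(D_6)\\
&D_4A_1^3&2&315&\Sigma_3&\frac13(-x^3\Delta+ux\tau)\\
&A_1^7&3&135&\GL_3(2)&\frac1{21}x^7-\frac u3x^3+\frac{2w}7x\\ \hline
E_8&D_8&1&135&1&-e(D_8)\\
&E_7A_1&1&120&1&x\,e(E_7)\\
&D_4^2&2&1575&[2]\times\Sigma_3&\frac13(Z_1(\Delta)-uZ_1(\tau))\\
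&D_6A_1^2&2&3780&2&x^2e(D_6)\\
&A_1^8&3&2025&[2^3].\GL_3(2)&-\frac1{21}Z_3(-x)+\frac u3Z_1(x^2)-\frac{2w}7x^2\\
&D_4A_1^4&3&9450&\Sigma_4&\frac13(-x^4\Delta+ux^2\tau)\\
&A_1^8&4&2025&\operatorname{AGL}_3(2)&\frac1{21}x^8-\frac u3x^4+\frac{2w}7x^2\\ \hline
G_{24}&B_3&1&7&1&-e(B_3)\\
&A_1^3&2&7&\Sigma_3&\frac13(-x^3+ux)\\ \hline
G_{26}&G_4A_1&1&9&\s_3&xy\,e(G_4)=\frac12x^2y(1-x)\\ \hline
G_{27}&H_3&1&6&\s_3&-y\,e(H_3)\\
&B_3&1&15&\s_3&-y\,e(B_3)\\
&A_1^3&2&15&\s_3\times\Sigma_3&-\frac y3(2x^3+ux)\\ \hline
G_{29}&G(4,4,4)&1&5&1&-e(G(4,4,4))\\
&B_4&1&10&\s_2&-x\,e(B_4)\\
&D_4&2&10&\s_2.2&x\Delta\\
&B_2^2&2&15&(\s_2\times[2]).2&xZ_1(e(B_2))\\
&A_1^4&2&10&(\s_2\times[2^2]).\Sigma_3&\frac13(xZ_2(-x)-ux^3)\\
&A_1^4&3&10&(\s_2\times[2^2]).\Sigma_3&\frac13(-4xZ_2(-x)+ux^3)\\ \hline
G_{31}&G(4,2,4)&1&15&1&-e(G(4,2,4))\\
&D_4&2&20&\s_2.\Sigma_3&\frac x3(\Delta-u\tau)\\
&G(4,2,2)^2&2&15&[2].\Sigma_3&\frac13(Z_1(g)-uZ_1(-x^2))\\
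&A_1^4&3&15&(\s_2\times[2^2]).\Sigma_4&\frac13(-xZ_2(-x)+ux^3)\\ \hline
G_{32}&G_{25}C_3&1&40&\s_2&xy\,e(G_{25})\\
&C_3^4&2&40&\GL_2(3)&\frac x8y^4-\frac\nu4y^3-\frac\nu8y^2+\frac{x\nu}4y\\ \hline
G_{33}&A_5&1&36&\s_2&-x\,e(A_5)\\ \hline
G_{34}&E_6&1&126&\s_6&-xy\,e(E_6)\\
&G(3,3,6)&1&112&\s_2&-x\,e(G(3,3,6))\\
&A_2^3&2&1680&\text{order }108&\frac{xy}6(-a^3+3(2x-1)a^2-2ua)\\
&G(3,3,3)^2&2&280&\GL_2(3)&\frac x8h^2+\frac\nu4h
\end{array}
\]
\caption{The proper full subspaces. Here $C_3$ is the cyclic group.}\label{tab}
\end{table}

\begin{lemma}\label{lem:T}
Table~\ref{tab} lists the orbits of proper full subspaces and the numbers $T(Y)$.
\end{lemma}
\begin{proof}
\emph{The subspaces.} A subspace of a non-full subspace is not full.

For $E_8$ and $H_4$, the orthogonal complement of a nondegenerate plane has type $E_6$ or $A_7$, respectively a dihedral type. So $Y^\perp$ must be totally isotropic for the bilinear form. Its orbit is determined by its dimension and by whether it is totally singular. All these orbits are listed, except the maximal totally singular one, for which $Y$ is empty.

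For $E_7$, the same argument applies to the $Y$ containing the radical, since a symplectic plane has complement of type $A_5$. Any other $Y$ lies in a hyperplane of type $A_7$ or $E_6$. For $H_3$, $F_4$, $E_6$, $G_{25}$, $G_{26}$ and $G_{33}$, the unlisted hyperplanes give subgroups of rank $\dim V-1$. The listed hyperplanes for these groups, and that of type $A_7$ in $E_7$, have no proper full subspaces.

For $G_{24}$, $G_{27}$, $G_{29}$ and $G_{31}$, every root point is already full, so all nonempty orbits are listed. For $G_{32}$, the unlisted planes have type $G_4$, of rank two. For $G_{34}$, the complement of a root point has type $G_{33}$, so $Y^\perp$ must be empty. Four of the five nonzero empty types give the listed $Y$, and the largest gives an empty $Y$.

In each case $W_Y$ is read off from the root points in $Y$, and $N_Y$ from the stabilizer of $Y$ in the finite geometry. Its order is $|W|/|W_Y|$ divided by the orbit length. In the table, $\s_k$ is a group of order $k$ represented by scalars. A bracketed group acts trivially on $\bV/Y$ and permutes the components of $W_Y$ regularly. The remaining quotient acts faithfully on $\bV/Y$. Its elements of odd order permute the rank one components in the natural way, and its elements of order $3$ act on the components $D_4$ and $G(4,2,2)$ by outer automorphisms.

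\emph{The numbers.} Apart from the last two rows, $T(Y)$ is \eqref{eq:rule} written out, with one summand for each type of $\beta$ and with $e(W_Y,\varphi)$ given by Lemmas~\ref{lem:ind} and~\ref{lem:twist}. The group $\s_k$ contributes the factor $k^{r-1}$. For example, take $A_1^8$ in codimension $3$. The $\beta$ of order $1$, $3$ and $7$ have total weights $-\frac1{21}$, $\frac u3$ and $-\frac{2w}7$. They have $8$, $4$ and $2$ orbits of components, and these are freely permuted by $C_K(\beta)$, of order $8$, $2$ and $1$. The three averages are thus $Z_3(-x)$, $Z_1(x^2)$ and $x^2$. For $C_3^4$, the four kinds of two-dimensional $\F_3\Gamma$-modules have $4$, $3$, $2$ and $1$ orbits on the projective line of components.

For $A_2^3$ in $G_{34}$, one of the four hyperplanes containing $Y$ has type $G(3,3,6)$. The other three have type $E_6$ and are permuted transitively, and $\mu_\rho(\bV/Y)$ is the number of them that are fixed. By \eqref{eq:orbit}, $T(Y)$ is the average of $\mu_\rho(L(W_Y))$ over $(\Sigma_3\wr\Sigma_3)\times C_6$. Lemma~\ref{lem:ind} evaluates this average.

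For $G(3,3,3)^2$, the elements of determinant $-1$ in $\GL_2(3)$ interchange the components. Sums of equal and of distinct sign characters therefore contribute $\frac x8h^2$ and $\frac\nu4h$. The proper flats of a component are the points and lines of an affine plane over $Y^\perp\cong\F_3^2$. For the modules $\mathbf4$ and $\mathbf8$, the stabilizer of a component contains an element whose linear part has order $4$. The stabilizer then fixes one point and no line, so these modules contribute $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Proposition~\ref{prop:red}, $e(W)$ is the expression $R(W)$ of Lemma~\ref{lem:R} minus the sum of the entries for $W$ in Table~\ref{tab}. The classical averages are coefficients of the series in Lemma~\ref{lem:classical}. The only exceptional values of rank at least three that occur in the table are those of $H_3$, $G_{25}$, $E_6$ and $E_7$, which are computed first. For instance,
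\[
R(E_8)=\tfrac x{168}(x-1)(x-2)(x-4)+\tfrac{xa}{24}\big(a^3+(22-12x)a^2+(6x+13)a+6x^2-12x\big)+\tfrac{xb}2(b-x-2a).
\]
Substituting $y=2a+1$, $u=3a+1$, $v=5b+1$, $w=7c+1$ and collecting terms gives the stated polynomials.
\end{proof}

The formulas admit an independent check. At $r=0$, the number $|W|\,e(W)$ should be the M\"obius number of $L(W)$, which is up to sign the product of the coexponents \cite{OS}. This holds for all fifteen groups. For $E_8$, the three summands give
\[
174735225+39760000+1161216=7\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29.
\]
The first values of $e(W)$ are
{\small
\[
\begin{array}{c|rrrrrr|rrrrrrrrr}
r&H_3&F_4&H_4&E_6&E_7&E_8&G_{24}&G_{25}&G_{26}&G_{27}&G_{29}&G_{31}&G_{32}&G_{33}&G_{34}\\ \hline
1&-1&1&1&0&-1&1&-1&0&-1&-1&1&1&0&-1&1\\
2&-4&4&0&-4&-18&19&-6&6&-18&2&-1&21&-18&-10&-13\\
3&-24&43&42&-32&-912&1422&-64&135&-540&192&-388&1108&-2925&-144&-4608
\end{array}
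\]}

\end{document}
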